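\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Nonlinear Langevin equations with generic drift and diffusion coefficients: Complete classification of the ergodic systems and of their observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional Langevin equation with generic smooth drift and diffusion coefficients is analyzed in terms of an arbitrary smooth observable. For time-independent coefficients and unreachable boundaries, we prove that the ensemble average of the time-averaged mean-squared displacement converges to the generalized mean-squared displacement, from every initial position, in exactly five cases. Single trajectories converge to the same value in only three of them. One of the other two is a process defined by the logarithmic integral. The system of Fa and Pianegonda turns out to be the only case with a stationary distribution. We also obtain two classifications for time-dependent coefficients.
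\end{abstract}

\maketitle

\section{Introduction}

Tracking experiments provide a few long trajectories, whereas the Langevin and Fokker-Planck equations predict ensemble averages \cite{risken,metzler}. The two are usually compared through the mean-squared displacement (MSD) and the time-averaged MSD (TAMSD), and a system is called ergodic when they agree at long measurement times. We use the word in this sense; its relation to the classical notion is examined in Ref. \cite{wang}. The agreement is rare. It fails for heterogeneous diffusion \cite{chers}, and even for an Ornstein-Uhlenbeck process released at the minimum of its potential \cite{jeon,wang}. Geometric Brownian motion is another standard example of ergodicity breaking \cite{peters,chers2}.

Fa and Pianegonda \cite{FP} recovered the agreement by changing the observable. They considered the Stratonovich equation
\begin{equation}
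\frac{dx}{dt}=\left(\beta(t)+\gamma(t)G(x)\right)D(x)+b(t)D(x)L(t),\qquad \frac{dG}{dx}=\frac{1}{D}, \label{sep}
\end{equation}
and replaced $x$ by $G(x)$. They found ergodicity in the driftless case, known from earlier work quoted there, and for $\beta(t)=\beta$, $\gamma(t)=-\gamma$, $b(t)=\sqrt b$ with $\beta^2=\gamma b$. They proposed the use of other observables and of generic coefficients as an extension. For additive noise and the observable $x$, Montero \cite{montero} showed that a hyperbolic tangent drift gives an MSD independent of the initial time and position. He also derived a differential condition for this property, and left its other solutions unexplored. These works provide sufficient conditions or treat a fixed observable. They do not tell whether a given nonlinear system becomes ergodic for some observable.

This work answers that question. For time-independent coefficients we find all the pairs of a Langevin equation and an observable which satisfy the criterion of Ref. \cite{FP} from every initial position. There are five families, and we calculate the limit of the single-trajectory TAMSD for each of them. We then classify the time-dependent systems (\ref{sep}) whose averaged TAMSD is independent of the measurement time, for a single initial position. Finally, we classify single-trajectory ergodicity when the coefficients and the observable are generic functions of space and time.

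\section{Preliminary}

We consider the Stratonovich equation
\begin{equation}
\frac{dx}{dt}=h(x)+g(x)L(t),\qquad \langle L(t)\rangle=0,\quad \langle L(t)L(\bar t)\rangle=2\delta(t-\bar t), \label{lang}
\end{equation}
on an open interval, bounded or not. The functions $h$ and $g>0$ are smooth, and the trajectories do not reach the ends of the interval in finite time. We write $L\,dt=\sqrt2\,dW$, where $W$ is a standard Wiener process. The variable $y=G(x)$, with $dG/dx=1/g$, has additive noise and the generator
\begin{equation}
\mathcal A=\partial_y^2+\mu(y)\partial_y,\qquad \mu=h/g .
\end{equation}
We regard functions of $x$ as functions of $y$, and $P_t\phi(y)$ denotes the average of $\phi$ at time $t$ for the initial position $y$. For Feller's test, Girsanov's formula and martingale convergence we refer to Ref. \cite{karatzas}.

An observable is a smooth non-constant function $F$, not necessarily monotonic, and we put $z(t)=F(x(t))$. The generalized TAMSD (GTAMSD) and the generalized MSD (GMSD) are
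\begin{equation}
\overline{\delta_F^2(t)}=\frac{1}{T-t}\int_0^{T-t}\left[z(\tau+t)-z(\tau)\right]^2d\tau,\qquad
\mathcal M_t=\left\langle\left[z(t)-\alpha z_0\right]^2\right\rangle, \label{defs}
\end{equation}
where $z_0=z(0)$, $\alpha=e^{-\gamma t}$ and $\gamma\ge0$ is a constant at our disposal. The value $\gamma=0$ gives the ordinary MSD of $z$, denoted by $\mathcal M^0_t$, and $\gamma>0$ gives the relaxing reference point of Ref. \cite{FP}. The ensemble average of the GTAMSD is abbreviated as GETAMSD. The criterion to be solved is
\begin{equation}
\lim_{T\to\infty}\left\langle\overline{\delta_F^2(t)}\right\rangle=\mathcal M_t<\infty
\quad\text{for every $t>0$ and every initial position.} \label{crit}
\end{equation}
We first derive three consequences of Eq. (\ref{crit}).

{\it Smoothness.} We use two standard properties of non-negative solutions of the backward equation $\partial_tu=\mathcal Au$ \cite{friedman,evans}. Harnack's inequality bounds a solution on a compact set by a constant times its value at one point at a later time. Also, a locally bounded increasing sequence of solutions converges with all its derivatives.

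Let $\phi\ge0$ be smooth, with $P_t\phi$ always finite. Take smooth compactly supported cutoffs $\chi_n\uparrow1$, with $\chi_1=1$ on a given interval. On that interval the functions $P_t[(\chi_n-\chi_1)\phi]$, extended by zero to $t<0$, form an increasing sequence of non-negative solutions with a finite limit. Hence $P_t\phi$ is smooth up to $t=0$ and solves the backward equation. This applies to $F^2$, $(F\pm1)^2$ and $\mathcal M_t^0$. In particular, $U=P_tF^2$ and $u=P_tF$ are smooth solutions, so the short-time expansions below are legitimate.

{\it The GMSD is harmonic.} Let $\mathcal H$ be the two-dimensional space of solutions of $\mathcal A\phi=0$. Its non-constant elements have a nowhere vanishing derivative. Fix $t$ and put $Z_\tau=P_\tau\mathcal M^0_t$. By the Markov property, Eq. (\ref{crit}) states that $T^{-1}\int_0^TZ_\tau d\tau\to\mathcal M_t$. Then $\bar Z_T=2T^{-2}\int_0^T(T-\tau)Z_\tau d\tau$ has the same limit, and
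\begin{equation}
\mathcal A\bar Z_T=\frac{2}{T^2}\left(\int_0^TZ_\tau d\tau-TZ_0\right)\to0 .
\end{equation}
Harnack's inequality gives $Z_\tau(y)\le CZ_{\tau+1}(y_1)$ for $\tau\ge1$, a fixed $y_1$ and $y$ in a compact set. Thus both limits are locally dominated and hold in the sense of distributions. We conclude that $\mathcal M_t\in\mathcal H$ for every $t$.

{\it A first-order equation.} Define
\begin{equation}
a=(\partial_yF)^2,\quad f=\mathcal AF,\quad e=f+\gamma F,\quad w=u-\alpha F,\quad K\phi=e\phi+2\,\partial_yF\,\partial_y\phi .
\end{equation}
Applying $\partial_t-\mathcal A$ to $\mathcal M_t=U-2\alpha Fu+\alpha^2F^2$ and using $\mathcal A\mathcal M_t=0$, we obtain
\begin{equation}
\partial_t\mathcal M_t=2\alpha Kw+2\alpha^2a . \label{key}
\end{equation}
The left-hand side belongs to $\mathcal H$, and $w=0$ at $t=0$. Therefore $a\in\mathcal H$, and $Kw\in\mathcal H$ for all $t$.

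Since $a\ge0$, it is either a positive constant or strictly monotonic and positive. Thus $F$ is strictly monotonic, and $z$ can be used as the coordinate. With a prime denoting $d/dz$, we have
\begin{equation}
dz=f(z)dt+\sqrt{2a(z)}\,dW\ \ \text{(Ito)},\qquad \mathcal A\phi=a\phi''+f\phi',\qquad K\phi=e\phi+2a\phi' . \label{ito}
\end{equation}
Moreover, $\partial_tw=\mathcal Aw+\alpha e$, so that
\begin{equation}
w=e\,t+\tfrac12(\mathcal Ae-\gamma e)t^2+O(t^3),\qquad Ke\in\mathcal H,\qquad K\mathcal Ae\in\mathcal H . \label{cond}
\end{equation}
We will also use the fact that a diffusion can reach any point at which its coefficients are regular and $a>0$. Such a point cannot be an end of the range of $z$.

\section{Ergodicity}

Our main result is the following. Here $b>0$, $k>0$, $\beta$ and $z_*$ are constants, and li is the logarithmic integral.

\medskip
{\it Result 1. The criterion (\ref{crit}) holds if and only if $z=F(x)$ obeys Eq. (\ref{ito}) with the coefficients of one of the five cases below. The last column gives the almost sure limit of the GTAMSD as $T\to\infty$.}

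\begin{center}
\begin{tabular}{cccccc}
\hline
Case & $\gamma$ & $a(z)$ & $f(z)$ & GMSD & GTAMSD\\
\hline
1 & $0$ & $b$ & $\beta$ & $2bt+\beta^2t^2$ & GMSD\\
2 & $0$ & $b$ & $\beta\tanh\frac{\beta(z-z_*)}{2b}$ & $2bt+\beta^2t^2$ & GMSD\\
3 & $\beta^2/b$ & $b$ & $\beta-\gamma z$ & $\frac{2b}{\gamma}(1-e^{-\gamma t})$ & GMSD\\
4 & $0$ & $k(z-z_*)^2$ & $-k(z-z_*)$ & $2(z_0-z_*)^2(1-e^{-kt})$ & $0$\\
5 & $0$ & Eq. (\ref{li}) & $\beta$ & $2a(z_0)t+\beta^2t^2$ & $2bt+\beta^2t^2$\\
\hline
\end{tabular}
\end{center}

\noindent{\it In Cases 2, 3 and 5 we have $\beta\ne0$. The range of $z$ is the whole line, except in Case 4, where it is one side of $z_*$. In Case 5 the function $a(z)>b$ is defined by}
\begin{equation}
z=z_*-\frac b\beta\,\mathrm{li}\left(\frac ab\right). \label{li}
\end{equation}

In Cases 1--3 we have $F=\pm\sqrt b\,G+\text{const}$, so the observable of Ref. \cite{FP} is forced whenever single trajectories also converge to the GMSD. Only Case 3 has a stationary distribution. Hence a system with a stationary distribution satisfies Eq. (\ref{crit}) for some observable only if $h/g$ is an affine function of $G$. For instance, no observable works for an anharmonic confining potential with additive noise.

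We first verify the five cases, and then show that there are no others.

\subsection{The five cases}

{\it Case 1.} This is the Wiener process with a load force. Its increments are stationary and ergodic, and Birkhoff's theorem gives the limit of the GTAMSD.

{\it Case 2.} This process is known in several contexts \cite{rogers,benjamini}, and its MSD was obtained in Ref. \cite{montero}. With $\kappa=\beta/(2b)$, its Girsanov density relative to the driftless process is
\begin{equation}
e^{-b\kappa^2t}\,\frac{\cosh\kappa(z(t)-z_*)}{\cosh\kappa(z_0-z_*)} .
\end{equation}
This is a convex combination of the densities for the constant drifts $\beta$ and $-\beta$. Both drifts give the GMSD and the limit of Case 1.

{\it Case 3.} This is the system of Ref. \cite{FP}. Its GMSD is $(b/\gamma)(1-\alpha^2)+(\beta/\gamma)^2(1-\alpha)^2=2b(1-\alpha)/\gamma$. A trajectory differs from a stationary Ornstein-Uhlenbeck trajectory by a term proportional to $e^{-\gamma\tau}$. Thus the GTAMSD converges to $2b(1-\alpha)/\gamma$, almost surely and in the mean.

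{\it Case 4.} The variable $\zeta=z-z_*$ is the geometric Brownian motion
\begin{equation}
\zeta(t)=\zeta_0\exp\left(\sqrt{2k}\,W(t)-2kt\right).
\end{equation}
The time averages of such processes have been studied in Refs. \cite{peters,chers2}. For these particular parameters $\zeta^2$ is a martingale, and $\langle\zeta(t)\rangle=\zeta_0e^{-kt}$. Therefore
\begin{equation}
\left\langle[z(\tau+t)-z(\tau)]^2\right\rangle=2\zeta_0^2(1-e^{-kt})
\end{equation}
for all $\tau$, and the GETAMSD equals the GMSD for every $T$. However, almost every trajectory decays exponentially, and its GTAMSD tends to zero. Note that for $k=\gamma$ and $\zeta_0^2=b/\gamma$ the GMSD coincides with that of Case 3.

{\it Case 5.} Eq. (\ref{li}) gives $a'=-\beta\ln(a/b)$, and hence $aa''+\beta a'=0$. The ratio $r=a/b$ is then driftless:
\begin{equation}
dr=(r-1)\vartheta(r)dW,\qquad \vartheta(r)=-\beta\sqrt{\frac2b}\,\frac{\sqrt r\ln r}{r-1}.
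\end{equation}
On $r\ge1$ the function $\vartheta$ is continuous and nonzero. It is bounded because $\sqrt r\ln r\le r-1$. Thus $r-1$ is an exponential martingale, which remains positive and finite. It follows that $\langle a(z(\tau))\rangle=a(z_0)$, and Eq. (\ref{ito}) yields
\begin{equation}
\left\langle[z(\tau+t)-z(\tau)]^2\right\rangle=2a(z_0)t+\beta^2t^2 .
\end{equation}
Again the GETAMSD equals the GMSD for every $T$.

The positive martingale $r-1$ has a finite limit, so $\vartheta$ has a nonzero limit. The exponential formula then shows that $r-1$ decays exponentially. Consequently $\int_0^\tau(\sqrt{2a}-\sqrt{2b})dW$ converges almost surely, and its increments tend to zero. The GTAMSD has therefore the limit of Case 1, which is strictly below the GMSD.

We have not found this case in the literature. A simple realization is the Ito equation $dx/dt=\sqrt x\,\ln x\,L(t)$, $x>1$, with $F=\mathrm{li}(x)$. Its GMSD and GETAMSD are $2x_0t+t^2$, whereas a single trajectory gives $2t+t^2$.

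\subsection{Necessity for $\gamma=0$ and constant $a$}

We rescale $F$ so that $a=1$. By Eq. (\ref{cond}) the function $\rho=Kf=f^2+2f'$ is harmonic, and we claim that it is constant.

Otherwise $\mathcal H$ is spanned by $1$ and $\rho$, and $j=\mathcal Af=\rho'/2$ never vanishes. The equation $\mathcal A\rho=0$ gives $j'=-fj$, and hence $Kj=j'$. Since $Kj\in\mathcal H$, we have $j'=A+B\rho$ with constants $A$ and $B$, so $j''=2Bj$. On the other hand $j''=(f^2-f')j$. Thus
\begin{equation}
f'=f^2-2B,\qquad \rho=3f^2-4B,\qquad j=3f(f^2-2B).
\end{equation}
Substituting in $j'=-fj$ yields $(12f^2-6B)(f^2-2B)=0$. Then $f$ and $\rho$ are constant, a contradiction.

Hence $\rho$ is constant and $\mathcal Af=0$. The function $\tilde w=w-tf$ solves $\partial_t\tilde w=\mathcal A\tilde w$ and vanishes at $t=0$. It stays in $K^{-1}\mathcal H$, which has dimension three because $K$ is of first order. The span of the functions $\tilde w(t)$ is thus finite-dimensional. It contains their time derivatives, so it is invariant under $\mathcal A$. Uniqueness for linear ordinary differential equations gives $\tilde w=0$, that is,
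\begin{equation}
\langle z(t)\rangle=z_0+tf(z_0).
\end{equation}
Trajectories driven by the same noise do not cross, so this average is non-decreasing in $z_0$ for every $t$. Therefore $f'\ge0$. The solutions of $f^2+2f'=\rho$ with $f'\ge0$ are the constants and $\sqrt\rho\tanh[\sqrt\rho(z-z_*)/2]$, which give Cases 1 and 2.

This argument uses only $\mathcal M_t\in\mathcal H$. It therefore also shows that, when the boundaries are unreachable, no further drift has the invariance property of Ref. \cite{montero}.

\subsection{Necessity for $\gamma=0$ and non-constant $a$}

Now $\mathcal H$ is spanned by $1$ and $a$. We regard $v=a'(z)\ne0$ as a function of $a$, and a dot denotes $a\,d/da$. The equation $\mathcal Aa=0$ gives
\begin{equation}
f=-\dot v,\qquad K\phi=-\dot v\phi+2v\dot\phi,\qquad \mathcal A\phi=\frac{v^2}{a}(\ddot\phi-\dot\phi).
\end{equation}
The condition $Kf\in\mathcal H$ and its derivative read
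\begin{equation}
\dot v^2-2v\ddot v=c_1a+c_0,\qquad 2v\dddot v=-c_1a, \label{E1}
\end{equation}
with constants $c_0$ and $c_1$. In particular, $v$ is real analytic.

Suppose first that $f=\beta$ is constant. For $\beta=0$, $v$ is constant. For $\beta\ne0$ we have $v=-\beta\ln(a/b)$ with some $b>0$, and the range of $a$ lies in $(0,b)$ or in $(b,\infty)$. The process $a(z(t))$ has the generator $av^2\partial_a^2$. By Feller's test it can reach $a=0$ in finite time whenever $\int_0v^{-2}da$ converges. This excludes $\beta=0$ and the interval $(0,b)$. The range is therefore $(b,\infty)$, and integration of $da/dz=v$ gives Case 5.

Suppose next that $f$ is not constant. We will show that $v$ is an algebraic function of $a$, and then determine it from its singularities. Put
\begin{equation}
R=\frac{\dot v^2-c_0}{a},\qquad X=v\dot v,\qquad Y=v^2 .
\end{equation}
Eq. (\ref{E1}) gives $\mathcal Af=vR/2$ and
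\begin{equation}
\dot R=\frac{\dot v}{v}(R-c_1)-R,\qquad \dot X=c_0+\frac a2(3R-c_1),\qquad \dot Y=2X,\qquad \frac{X^2}{Y}=c_0+aR. \label{rules}
\end{equation}
The condition $K\mathcal Af\in\mathcal H$ becomes
\begin{equation}
X(3R-2c_1)-2YR=d_1a+d_0, \label{E2}
\end{equation}
with constants $d_0$ and $d_1$. We differentiate Eq. (\ref{E2}) by means of Eq. (\ref{rules}) and add the result to Eq. (\ref{E2}). The terms in $Y$ cancel, and we obtain $6XR=N$, where
\begin{equation}
N=\frac a2\left(15R^2-15c_1R+2c_1^2-4d_1\right)+c_0(6R-5c_1)-d_0 .
\end{equation}
Eliminating $X$ and $Y$ with the last relation of Eq. (\ref{rules}) yields
\begin{equation}
N^2-(c_0+aR)\left[3N(3R-2c_1)-18R(d_1a+d_0)\right]=0 .
\end{equation}
This is a quartic equation for $R$, with leading coefficient $(225/4-135/2)a^2=-45a^2/4\ne0$. Hence $R$ is algebraic in $a$. It is not identically zero, because $f$ is not constant. Then $X=N/(6R)$ and Eq. (\ref{E2}) show that $v$ is algebraic. Also $c_1\ne0$, since otherwise $v$ would be both algebraic and a polynomial in $\ln a$, and so a constant.

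By analytic continuation, Eq. (\ref{E1}) holds on every branch of $v$ in the complex $a$ plane. Near each point these branches are given by Puiseux series \cite{ahlfors}.

If $v\simeq Ca^\nu$ at $a=0$ or $a=\infty$, then $\dot v^2-2v\ddot v=a^{2\nu}[-C^2\nu^2+o(1)]$. This cannot have a finite nonzero limit, so $c_0=0$. It follows that $\nu\in\{0,1/2\}$ at $a=0$, and $\nu=1/2$ at $a=\infty$.

If $v\simeq C(a-a_1)^\nu$ with $a_1\ne0$ and $\nu\ne0$, then
\begin{equation}
\dot v^2-2v\ddot v=(a-a_1)^{2\nu-2}\left[C^2a_1^2\nu(2-\nu)+o(1)\right].
\end{equation}
This must tend to $c_1a_1\ne0$, which requires $\nu=1$. But then $d\ddot v/da=-c_1/(2v)$ has a term in $(a-a_1)^{-1}$, which the derivative of a Puiseux series never has. Thus $v$ has no zero or pole at such a point.

We have shown that all the branches of $a/v^2$ are bounded. Their elementary symmetric functions are bounded rational functions, and hence constants. Therefore $v^2=4ka$ with a constant $k>0$. This gives $a=k(z-z_*)^2$ and $f=-v/2=-k(z-z_*)$, which is Case 4.

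\subsection{Necessity for $\gamma>0$}

Here we first calculate the GMSD. Fix $t>0$ and put $Q(T)=\int_0^TP_\tau F^2d\tau$. Since $\mathcal M_t$ is non-negative and harmonic, $P_\tau\mathcal M_t$ decreases to a function $\widetilde{\mathcal M}_t$, and $P_s\widetilde{\mathcal M}_t=\widetilde{\mathcal M}_t$ by dominated convergence. We apply $P_\tau$ to the identity
\begin{equation}
\mathcal M_t=\alpha\mathcal M_t^0+(1-\alpha)\left(P_tF^2-\alpha F^2\right)
\end{equation}
and average over $\tau$. By Eq. (\ref{crit}),
\begin{equation}
\lim_{T\to\infty}\frac{Q(T+t)-\alpha Q(T)}{T}=\frac{\widetilde{\mathcal M}_t-\alpha\mathcal M_t}{1-\alpha}.
\end{equation}
As $0<\alpha<1$, iteration of this relation shows that $Q(T)/T$ has a finite limit $H$, which is independent of $t$ and satisfies
\begin{equation}
(1-\alpha)^2H=\widetilde{\mathcal M}_t-\alpha\mathcal M_t .
\end{equation}
Fatou's lemma gives $P_sH\le H$, which here means $P_s\mathcal M_t\ge\mathcal M_t$. Hence $\widetilde{\mathcal M}_t=\mathcal M_t=(1-\alpha)H$. Eq. (\ref{key}) at $t=0$ gives $H=2a/\gamma$. Using Eqs. (\ref{key}) and (\ref{cond}) again, we obtain
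\begin{equation}
\mathcal M_t=\frac{2a}{\gamma}(1-\alpha),\qquad Kw=(1-\alpha)a,\qquad Ke=\gamma a,\qquad K\mathcal Ae=0 . \label{pos}
\end{equation}

Suppose that $a$ is not constant. The non-negative local martingale $a(z(\tau))$ converges, and $a$ is strictly monotonic. Thus $z(\tau)$ converges almost surely, necessarily to an end of its range. The limit is finite by Fatou's lemma, because $Q(T)=O(T)$. If both ends could occur as limits, $z$ would be bounded and its increments would tend to zero in mean square. Eq. (\ref{crit}) would then give $\mathcal M_t=0$, contrary to Eq. (\ref{pos}).

So the limit is one constant $n$, for all initial positions. The bound $Q(T)=O(T)$ provides uniform integrability, and the time average of $u$ converges to $n$. By Eq. (\ref{pos}),
\begin{equation}
u=\alpha z+(1-\alpha)e/\gamma+c(t)\chi,
\end{equation}
where $\chi>0$ spans the kernel of $K$. Averaging over time gives $n=e/\gamma+\bar c\chi$ with a constant $\bar c$, and applying $K$ gives $ne=a$. Thus $n\ne0$, and $Ke=\gamma a$ becomes
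\begin{equation}
a'=\frac12\left(\gamma n-\frac an\right),\qquad\text{so that}\qquad a''=-\frac{a'}{2n}\ne0 .
\end{equation}
Now $aa''+(a/n-\gamma z)a'=0$ gives $a=2\gamma nz$, which contradicts $a''\ne0$.

Hence $a=b$ is constant. From $e^2+2be'=\gamma b$ we get $\mathcal Ae=-\gamma ze'$, and then
\begin{equation}
0=K\mathcal Ae=-\gamma e'(2b-ze).
\end{equation}
On an interval where $e'\ne0$ we would have $e=2b/z$, and so $e^2+2be'=0\ne\gamma b$. Therefore $e=\beta$ is constant and $\beta^2=\gamma b$. This is Case 3, and the proof of Result 1 is complete.

\section{Time-dependent coefficients}

\subsection{Coefficients separable in time and space}

We return to Eq. (\ref{sep}), with $\beta(t)$, $\gamma(t)$ and $b(t)>0$ smooth on $[0,\infty)$ and with $G$ ranging over the whole line. We take $F=G$ and only one initial value $G_0$. For $G_0=0$, the ergodic examples of Ref. \cite{FP} have a GETAMSD which equals the GMSD for every $T$. We now find all the systems with this property.

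\medskip
{\it Result 2. The GETAMSD is independent of $T$, for all $0<t<T$, if and only if $b(t)=\sqrt b$ is constant and one of the following holds:}

(i) $\gamma(t)=0$ and $\beta(t)$ is constant;

(ii) $\gamma(t)=-\gamma<0$ and $\beta(t)=\beta$, with $(G_0-\beta/\gamma)^2=b/\gamma$;

(iii) $\gamma(t)=1/(t+t_0)$ and $\beta(t)=c/(t+t_0)$, with constants $t_0>0$ and $c$.

\noindent{\it The GETAMSD then equals $\langle(G-G_0)^2\rangle$. Single trajectories converge to this value in (i) and (ii), but not in (iii).}
\medskip

To prove it, let $\xi(t)=G(x(t))-G_0$. This is a Gaussian Markov process \cite{FP}; denote its mean by $m(t)$ and its variance by $\sigma(t)$. With $q(t)=\exp\int_0^t\gamma(s)ds$ and $p=\sigma/q$, we have $\langle\xi(s)\xi(t)\rangle=p(s)q(t)+m(s)m(t)$ for $s\le t$.

Independence of $T$ is equivalent to $\langle[\xi(\tau+t)-\xi(\tau)]^2\rangle=\varphi(t)$ for all $\tau$, where $\varphi=\langle\xi^2\rangle$. Equivalently,
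\begin{equation}
2p(s)q(t)+2m(s)m(t)=\varphi(s)+\varphi(t)-\varphi(t-s),\qquad 0\le s\le t. \label{fe}
\end{equation}
In this subsection a prime denotes a time derivative. Small lags give $\varphi'(0)=2b^2(\tau)$, so $b(t)=\sqrt b$ is constant. We also have $\varphi(t)>0$ for $t>0$. By the triangle inequality $\sqrt\varphi$ is subadditive, so $\varphi=O(t^2)$ for large $t$.

Put $\psi=\varphi'$. Differentiation of Eq. (\ref{fe}) at $s=0$ shows that all the functions
\begin{equation}
\psi_l(t)=\psi^{(l)}(t)+(-1)^l\psi^{(l)}(0),\qquad l=0,1,2,\dots,
\end{equation}
belong to the space $\mathcal V$ spanned by $q$ and $m$.

Suppose that $\psi'$ and $\psi''$ are linearly independent. Then $\psi_0$ and $\psi_1$ form a basis of $\mathcal V$, and differentiation is injective on $\mathcal V$. Write $\psi_2=c_1\psi_1+c_0\psi_0$. Comparing derivatives gives $\psi_3=c_1\psi_2+c_0\psi_1$. At $t=0$ these relations read
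\begin{equation}
\psi''(0)=2bc_0,\qquad c_1\psi''(0)=0 .
\end{equation}
If $c_0=0$, then $\psi'''=c_1\psi''$ and $\psi''\equiv0$, contrary to independence. Hence $c_0\ne0$, $c_1=0$ and $\psi''=c_0\psi$. For $c_0>0$, independence forces a growing exponential in $\varphi$. For $c_0<0$, $\varphi$ vanishes after one period. Both are impossible.

Therefore $\varphi''$ is a multiple of $e^{-\lambda t}$ with $\lambda\ge0$, which leaves two possibilities.

The first is $\varphi=\kappa t+B(1-e^{-\lambda t})$ with $\lambda>0$ and $B\ne0$. Then $\psi_0$ and $\psi_1$ show that $\mathcal V$ is spanned by $1$ and $e^{-\lambda t}$. Thus $m=m_\infty(1-e^{-\lambda t})$ and $q=q_0+q_1e^{-\lambda t}$, and Eq. (\ref{fe}) splits into
\begin{align}
q_0p(s)&=\kappa s+\left(\tfrac12B-m_\infty^2\right)(1-e^{-\lambda s}),\\
q_1p(s)&=\tfrac12B(e^{\lambda s}-1)+m_\infty^2(1-e^{-\lambda s}).
\end{align}
The second equation shows that $p$ grows exponentially. The first then gives $q_0=\kappa=0$ and $B=2m_\infty^2$. Since $B\lambda=2b$, we obtain (ii) with $\gamma=\lambda$ and $\beta=\lambda(G_0+m_\infty)$.

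The second possibility is $\varphi=2bt+At^2$. Eq. (\ref{fe}) and its derivative at $s=0$ are
\begin{equation}
p(s)q(t)+m(s)m(t)=s(2b+At),\qquad 2bq(t)+\beta_0m(t)=2b+At, \label{fe2}
\end{equation}
where $\beta_0=m'(0)$. Two derivatives in $t$ give $m''(t)[2bm(s)-\beta_0p(s)]=0$ for $s\le t$. If $m''(t_1)\ne0$ for some $t_1>0$, then $2bm=\beta_0p$ on $[0,t_1]$. Eq. (\ref{fe2}) then gives $p=2bs$ and $m=\beta_0s$ there, contradicting $m''(t_1)\ne0$. Hence
\begin{equation}
m=\beta_0t,\qquad q=1+\frac{A-\beta_0^2}{2b}\,t .
\end{equation}
Positivity of $q$ requires $A\ge\beta_0^2$. Equality gives (i). Strict inequality gives (iii), with $t_0=2b/(A-\beta_0^2)$ and $c=\beta_0t_0-G_0$.

Conversely, these functions satisfy Eq. (\ref{fe}). The limits for single trajectories in (i) and (ii) follow as in Cases 1 and 3. In (iii) the covariance is $2bs(1+t/t_0)$. Thus $\xi$ has the law of $Vt+\sqrt{2b}\,W(t)$, where $V$ is an independent Gaussian velocity with mean $\beta_0$ and variance $2b/t_0$. The GTAMSD tends to the random value $2bt+V^2t^2$. This completes the proof.

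\subsection{Generic coefficients}

Finally, let $h(x,t)$, $g(x,t)>0$ and $F(x,t)$ be smooth, with $\partial_xF\not\equiv0$ and with unreachable boundaries. We put $z(t)=F(x(t),t)$. The averages (\ref{defs}) are taken with $\gamma=0$, and the time is counted from the starting time $s$.

\medskip
{\it Result 3. The GTAMSD converges in probability to a finite GMSD, for every lag, starting time and starting position, if and only if $z$ obeys the equation of Case 1 or Case 2.}
\medskip

Sufficiency has been shown above. For necessity, note that the smoothness argument of Sec. II remains valid for $s>0$.

Fix the lag and a starting point $(s,x)$. Along a sequence of measurement times the convergence is almost sure, and the limit is not affected by an initial part of the trajectory. By the Markov property and the positivity of the transition density, the GMSD from $(s_1,x_1)$ equals that from $(s,x)$ for every $s_1>s$ and almost every $x_1$. By continuity the GMSD is a function $\varphi(t)$ of the lag alone.

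Let $\mathcal B=\partial_s+\mathcal A_s$ be the space-time generator, and put $a=(g\partial_xF)^2$ and $f=\mathcal BF$. Let $w$ be the mean displacement of $z$ between the times $s$ and $s+t$. Applying $\mathcal B$ to the GMSD at fixed final time gives the analogue of Eq. (\ref{key}):
\begin{equation}
\frac{d\varphi}{dt}=2\left(fw+2g^2\partial_xF\,\partial_xw\right)+2a .
\end{equation}
At $t=0$ we find that $a=b$ is a positive constant, so $z$ is again a coordinate. In this coordinate $w=tf+t^2\mathcal Bf/2+O(t^3)$, and $K\phi=f\phi+2b\phi'$. The next two orders show that
\begin{equation}
f^2+2bf'=C_1,\qquad K\mathcal Bf=C_2,
\end{equation}
with constants $C_1$ and $C_2$. The $z$ derivative of the first equation gives $\mathcal Bf=\partial_sf$. Its $s$ derivative gives $f\partial_sf+b\,\partial_sf'=0$. The second equation is therefore $f\partial_sf=-C_2$.

If $C_2\ne0$, the last two relations give $bf'=f^2$, and hence $3f^2=C_1$. Then $\partial_sf=0$, a contradiction. Thus $C_2=0$, and $f$ does not depend on time.

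The process $z$ is consequently an autonomous diffusion with constant $a$. By the positivity of its transition density, its range is the maximal interval on which the solution $f$ exists. Its MSD is independent of the initial position, and the argument of Sec. III B gives Case 1 or Case 2.

\section{Conclusion}

We have solved the ergodicity criterion of Ref. \cite{FP} for generic time-independent coefficients and arbitrary smooth observables. The observable $G(x)$ and the relation $\beta^2=\gamma b$, which were known to be sufficient, are also necessary for systems with a stationary distribution. The remaining solutions are the Wiener process with a load force, the hyperbolic tangent drift, one family of geometric Brownian motions and the logarithmic-integral process (\ref{li}). In the last two the GETAMSD agrees with the GMSD at all measurement times, although almost every trajectory converges to a smaller value. The same agreement occurs in the time-dependent system (iii), where the limit is random. Agreement of the two ensemble quantities is therefore not enough to establish ergodicity, even for a one-dimensional diffusion.

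Our proofs assume one dimension, smooth observables and unreachable boundaries. Results 1 and 3 also require the property from every initial position. Reflecting or absorbing boundaries, observables with several components, and specially tuned initial positions in generic nonlinear systems remain to be classified.

\end{document}
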